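\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\nf}{\nabla_{\rm f}}

\title{Geometric optics for Rayleigh pulses:\\ a short proof by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
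Coulombel and Williams proved that, in two-dimensional nonlinear elasticity, Rayleigh pulses of wavelength $\eps$ exist for a time independent of $\eps$ and are described by a nonlocal Burgers equation. We give a short proof, in their norms, that needs no Kreiss symmetrizer, no singular pseudodifferential calculus and no earlier well-posedness theorem. Existence follows from one energy identity. The error estimate, and the solvability of the amplitude equation, follow by projecting the exact solution on the Rayleigh mode. The rate of convergence improves from $\eps^{1/4-\delta}$ to $\eps^{1/2}$, the stored energy need not be analytic, and the argument works in every dimension $d\ge2$. We also correct the regularity hypothesis in the estimate that involves the corrector.
\end{abstract}

\tableofcontents

\section{General introduction}

An elastic half-plane, at rest for $t<0$, is driven by a small surface force that has the shape of a pulse of width $\eps$ and travels at the Rayleigh speed. To justify weakly nonlinear geometric optics for this problem one must settle two questions.
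\begin{enumerate}
\item Does the lifespan of the exact solution stay bounded below as $\eps\to0$?
\item During that time, is the exact solution close to the pulse predicted by the formal expansion, and at what rate?
\end{enumerate}
Coulombel and Williams answered both in \cite[Theorems 3.7 and 3.8, Corollary 3.9]{CW}. Our purpose is to reprove their answers by elementary means. The statements are Theorems \ref{existence} and \ref{approx} below.

The formal theory goes back to Lardner \cite{La}. The leading term is a superposition of linear Rayleigh waves, whose amplitude solves a nonlocal equation of Burgers type. Hunter \cite{Hu} proved well-posedness for such equations, and Benzoni-Gavage and Coulombel \cite{BC} derived them for general variational problems. For periodic wavetrains one can build approximate solutions of arbitrarily high order and find exact solutions nearby. Marcou \cite{Ma} did this for first order systems. Wheeler and Williams \cite{WW} did it for elasticity in all dimensions, relying on the well-posedness theory of Shibata and Nakamura \cite{SN}.

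The spectrum of a pulse reaches the frequency zero, where the correctors are singular, so high order approximate solutions are not available. To our knowledge \cite{CW} contains the only proof for Rayleigh pulses. It adapts the microlocal estimates of Sabl\'e-Tougeron \cite{ST} to a singular pseudodifferential calculus, and closes an estimate for three coupled systems in a norm with eighteen terms. The same analysis is then applied to the approximate solution and to the error. It is confined to two dimensions by the lack of Kreiss symmetrizers.

Our proof has two steps. First we stretch the normal variable, multiply the unknown by $e^{-t}$, and pose the problem on the whole time axis, so that time is one tangential variable among three. We take the $H^s$ product of the equation with the velocity. The skew-adjoint terms drop out, every remaining term carries a factor $\eps$, and Korn's inequality gives a bound independent of $\eps$. The estimate survives a tangential Fourier truncation, so it also constructs the solution. Next we project this exact solution on the Rayleigh mode. The remainder is $O(\sqrt\eps)$: at low frequencies this comes from the energy identity, and elsewhere from the fact that the Rayleigh eigenvalue is isolated. The coefficient of the projection solves the amplitude equation up to $O(\sqrt\eps)$, so it converges to a solution of that equation. No corrector takes part in this argument. We estimate the corrector of \cite{CW} afterwards, because it appears in their statement.

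Several ideas are borrowed. Singular systems are due to Joly, M\'etivier and Rauch \cite{JMR}, and the cancellation of large skew-adjoint terms is familiar from that paper and from \cite{KM}. The norms and the approximate solution are those of \cite{CW}, whose low frequency cutoff comes from \cite{AR}. Coercivity of the elastic energy is the basis of \cite{SN,Se,WW}. Solving a damped nonlinear wave equation for all times at once is the method of Rabinowitz \cite{Ra} and Kato \cite{Ka} for periodic solutions. The projection is a Lyapunov--Schmidt reduction; its formal counterpart, testing against the Rayleigh mode, appears in \cite{FD,BC}. Measuring the amplitude with an extra half derivative follows \cite{Hu}. The authors of \cite{CW} avoided energy arguments deliberately, with free boundary problems in view, and our proof does depend on the variational structure.

The results are stronger than those of \cite{CW} in the rate of convergence and in the hypotheses on the stored energy and on the Sobolev index. They also cover pulses in dimensions $d\ge3$, a case left open in \cite{CW,WW}. One hypothesis has to be corrected. The estimate that includes the corrector is stated in \cite{CW} for data in $H^{m+3}$, but its proof uses $H^{m+5}$ norms, and for data in $H^{m+3}$ its left side can be infinite (Remark \ref{regularity}). We prove it for data in $H^{m+5}$. Everything else, including the same estimate for the leading term, is proved for data in $H^{m+3}$.

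Apart from textbook analysis, we quote only Rayleigh's linear solution and the Sobolev inequalities \eqref{moser} and \eqref{kp}.

\paragraph{Notation.}
The tangential variables are $y=(t,x_1,\theta)\in\R^3$, with dual variables $\zeta=(\xi_0,\xi_1,k)$ and $\la\zeta\ra=(1+|\zeta|^2)^{1/2}$. The fast normal variable is $z>0$. A hat denotes the Fourier transform in $y$, unless we say that it is taken in $\theta$ alone. A dot denotes the bilinear product of vectors or matrices. Norms and scalar products are written as follows:
\[
\|\cdot\|,\ (\cdot,\cdot)\ \text{ in }L^2(\R_+);\qquad
\la\cdot\ra_r,\ \la\cdot,\cdot\ra_r\ \text{ in }H^r(\R^3);\qquad
|\cdot|_r,\ (\cdot,\cdot)_r\ \text{ in }L^2(\R_+;H^r(\R^3)).
\]
Scalar products are antilinear in the second argument. We also set
\[
[w]_r=\la|\partial_\theta|^{1/2}w\ra_r,\qquad
\|f\|_{r,l}=\sum_{j=0}^l|\partial_z^jf|_{r-j},\qquad \|f\|_r=\|f\|_{r,3}.
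\]
The trace inequality reads
\begin{equation}\label{trace}
\sup_{z\ge0}\,\la\partial_z^jf\ra_{r-j-1/2}\le C\|f\|_{r,l},\qquad 0\le j<l.
\end{equation}
Constants $C$ are independent of $\eps\in(0,1]$ unless we say otherwise.

\section{Rayleigh waves and the amplitude equation}

\subsection{The variational setting: assumptions}

We make one assumption on the stored energy $W$, regarded as a function of the displacement gradient.
\begin{itemize}
\item[(A)] $W$ is $C^\infty$ near $0$ in the space of real $2\times2$ matrices, $W'(0)=0$, and $A=W''(0)$ is given by
\[
AF=\lambda(\operatorname{tr}F)I+\mu(F+F^T),\qquad\mu>0,\quad\lambda+\mu>0.
\]
\end{itemize}
This covers the Saint Venant--Kirchhoff energy and the analytic isotropic energies, that is, assumptions (A1) and (A1g) of \cite{CW}. Only small gradients will occur, so we extend $W$ smoothly to all matrices. We identify a matrix with its pair of columns, $F=(F_1,F_2)$, $F_j=Fe_j$. The blocks of a linear map $B$ on matrices are defined by $(BF)_j=\sum_lB^{jl}F_l$. In particular $A^{22}=\operatorname{diag}(\mu,\lambda+2\mu)$ is positive definite.

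Let $c$ be the Rayleigh speed, recalled below, and let $G(t,x_1,\theta)\in\R^2$ vanish for $t<0$. The displacement $U$ solves
\begin{equation}\label{original}
\begin{aligned}
&\partial_t^2U=\Div W'(\nabla U)&&\text{in }x_2>0,\\
&W'(\nabla U)e_2=\eps^2G\big(t,x_1,(x_1-ct)/\eps\big)&&\text{on }x_2=0,
\end{aligned}
\end{equation}
with $U=0$ for $t\le0$.\footnote{Every Rayleigh phase reduces to $x_1-ct$ by a dilation of $\theta$, up to the sign of $c$, which plays no role. The sign of $G$ is that of \cite[Chapters 2 and 4]{CW}.} We seek $U$ as the restriction of a function $u(t,x,\theta)$ to $\theta=(x_1-ct)/\eps$. Put
\[
\partial_{t,\eps}=\partial_t-c\,\eps^{-1}\partial_\theta,\qquad
\partial_{x_1,\eps}=\partial_{x_1}+\eps^{-1}\partial_\theta,\qquad
\nabla_\eps=(\partial_{x_1,\eps},\partial_{x_2}),
\]
and let $\Div_\eps$ be the corresponding divergence. The \emph{singular system} is
\begin{equation}\label{singular}
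\partial_{t,\eps}^2u=\Div_\eps W'(\nabla_\eps u),\qquad
W'(\nabla_\eps u)e_2|_{x_2=0}=\eps^2G,\qquad u|_{t\le0}=0.
\end{equation}

\subsection{The Rayleigh mode}

For $\eta\in\R$ and $u,\phi\in H^1=H^1(\R_+;\C^2)$ let
\[
\nabla_\eta u=(i\eta u,u'),\qquad a_\eta(u,\phi)=(A\nabla_\eta u,\nabla_\eta\phi).
\]
The form $a_\eta$ is Hermitian. Dilation in $z$ and complex conjugation reduce any $\eta\neq0$ to $\eta=1$. The first lemma is Korn's inequality in a half-plane, after a tangential Fourier transform.

\begin{lem}\label{korn}
There is $c_0>0$ such that $a_\eta(u,u)\ge c_0\|\nabla_\eta u\|^2$ for all $\eta$ and $u$.
\end{lem}

\begin{proof}
The case $\eta=0$ is clear, so let $\eta=1$. The identity
\[
AF\cdot\overline F=(\lambda+\mu)|F_{11}+F_{22}|^2+\mu|F_{11}-F_{22}|^2+\mu|F_{12}+F_{21}|^2
\]
shows that $a_1(u,u)$ controls the $L^2$ norms of $u_1$, $u_2'$ and $f=u_1'+iu_2$. Take $\varphi\in C_c^\infty(0,1)$ with integral one. The average $\int\varphi(z')u_2(z+z')dz'$ is within $\|u_2'\|$ of $u_2$ in $L^2$, and it equals $-i\int\big(\varphi(z')f(z+z')+\varphi'(z')u_1(z+z')\big)dz'$. Thus $u_2$ is controlled, and so is $u_1'=f-iu_2$.
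\end{proof}

We recall Rayleigh's solution \cite[Chapter 5]{Ac}. The speed $c\in(0,\sqrt\mu)$ is defined by
\[
(1+\omega_1^2)^2=4\omega_1\omega_2,\qquad
\omega_1=\sqrt{1-c^2/\mu},\quad\omega_2=\sqrt{1-c^2/(\lambda+2\mu)}.
\]
The functions $u\in H^1$ with $a_1(u,\phi)=c^2(u,\phi)$ for all $\phi\in H^1$ are the profiles of traction-free linear waves $e^{i(x_1-ct)}u(x_2)$. They are the multiples of
\[
2\omega_2e^{-\omega_1z}(-i\omega_1,1)+(1+\omega_1^2)e^{-\omega_2z}(i,-\omega_2).
\]
Let $\rho$ be this function divided by its $L^2$ norm. Set $\rho_\eta(z)=\rho(\eta z)$ and $\rho_{-\eta}=\overline{\rho_\eta}$ for $\eta>0$. Then, for $\eta\ne0$,
\begin{equation}\label{mode}
a_\eta(\phi,\rho_\eta)=c^2\eta^2(\phi,\rho_\eta),\quad
\|\rho_\eta\|=|\eta|^{-1/2},\quad
\|\nabla_\eta\rho_\eta\|\le C|\eta|^{1/2},\quad
\|\partial_\eta(\nabla_\eta\rho_\eta)\|\le C|\eta|^{-1/2}.
\end{equation}

\begin{lem}\label{gap}
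For $\eta\ne0$ and $u\in H^1$,
\[
\big\|\nabla_\eta\big(u-|\eta|(u,\rho_\eta)\rho_\eta\big)\big\|
\le C\sup_{\phi\ne0}\frac{|a_\eta(u,\phi)-c^2\eta^2(u,\phi)|}{\|\nabla_\eta\phi\|}.
\]
\end{lem}

\begin{proof}
Let $\eta=1$. For $u\in H^1_0$, integration by parts gives
\[
a_1(u,u)=\mu\|u\|_{H^1}^2+(\lambda+\mu)\|iu_1+u_2'\|^2.
\]
Since $c^2<\mu$, the operator $u\mapsto a_1(u,\cdot)-c^2(u,\cdot)$, from $H^1$ to its antidual, is bounded below on $H^1_0$. This subspace has finite codimension, so the operator has closed range. Its kernel is $\C\rho$. It is therefore bounded below on the closed complement $\{u:(u,\rho)=0\}$.
\end{proof}

\subsection{The approximate solution}

Write $\nf=(\partial_\theta,\partial_z)$ and $\Div_{\rm f}$ for the fast gradient and divergence. For a real scalar function $w(y)$ define
\[
\widehat{\cR w}=\hat w\,\rho_k(z),\qquad F[w]=\nf\cR w,\qquad V[w]=(-c\,\partial_\theta\cR w,\,F[w]).
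\]
Then $L_{\rm ff}\cR w=0$, where $L_{\rm ff}=c^2\partial_\theta^2-\Div_{\rm f}A\nf$. Since $|\partial_z^j\rho_k|\le C|k|^je^{-\omega_1|k|z}$, we have
\begin{equation}\label{lift}
\|V[w]\|_r\le C[w]_r,\qquad
\la\partial_z^j\cR w(z)\ra_{r-j}+z^{1+j}\la\partial_z^jV[w](z)\ra_r\le C\la w\ra_r\quad(j\le3).
\end{equation}

Let $Q(F)=\frac12W'''(0)(F,F)$ be the quadratic part of the stress. With transforms taken in $\theta$ alone, the \emph{amplitude equation} is
\begin{equation}\label{amplitude}
2ic\sgn(k)\,(\partial_t+c\,\partial_{x_1})\hat w
=\big(\widehat{Q(F[w])},\nabla_k\rho_k\big)+\hat G\cdot\overline{\rho_k(0)},\qquad w|_{t\le0}=0.
\end{equation}
Writing the transform of $Q$ as a convolution gives the equation of \cite[Propositions 2.1 and 2.2]{CW}. We shall not need the kernel of that convolution.

Fix $\psi\in C_c^\infty(\R)$ equal to one near $0$. The leading profile is $u_\sigma=\psi(x_2)\cR w$. The next order of the expansion asks for $\cU(t,x,\theta,z)$ with
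\begin{equation}\label{corrector}
\begin{aligned}
L_{\rm ff}\,\cU&=\mathsf f:=\big(2c\,\partial_t\partial_\theta+\Div_xA\nf+\Div_{\rm f}A\nabla_x\big)u_\sigma+\Div_{\rm f}Q(\nf u_\sigma),\\
\ell_{\rm f}\,\cU|_{x_2=0}&=\mathsf g:=G-\big(A\nabla_xu_\sigma+Q(\nf u_\sigma)\big)e_2|_{x_2=z=0},
\end{aligned}
\end{equation}
where $\ell_{\rm f}\,\cU=(A\nf\cU)e_2|_{z=0}$. For each $k\ne0$ this is an ordinary differential system in $z$. At $k=1$, variation of constants gives a bounded right inverse $S_1:L^2(\R_+)\to H^2(\R_+)$ of $L_{\rm ff}$. Let $S_2$ be a linear map from $\C^2$ to the decaying solutions of $L_{\rm ff}u=0$ that is a right inverse of $\ell_{\rm f}$ on the image of those solutions. Transfer both maps to all $k\neq0$ by dilation and conjugation. The solution used in \cite[Section 4.2]{CW} has the form
\begin{equation}\label{defU}
\widehat{\cU}=S_1\hat{\mathsf f}+\psi(x_2)\,S_2\big(\hat{\mathsf g}-\ell_{\rm f}S_1\hat{\mathsf f}|_{x_2=0}\big),
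\end{equation}
and our results hold for any such $S_1$, $S_2$. Finally, let $\chi$ be smooth and even, with $\chi=0$ near $0$ and $\chi(k)=1$ for $|k|\ge1$. For $\sqrt\eps\le p\le1$ set $\hat u_\tau=\chi(k/p)\,\widehat\cU$ and
\[
u_a^\eps=(\eps^2u_\sigma+\eps^3u_\tau)|_{z=x_2/\eps},\qquad
v_a^\eps=\nabla_\eps u_a^\eps,\qquad
v_*^\eps=\eps F[w]|_{z=x_2/\eps}.
\]
The approximate solution of \cite{CW} is $u_a^\eps$ with $p=\eps^{1/2-2\delta}$, and $v_*^\eps$ is the leading part of its gradient.

\section{Existence of exact solutions}

\subsection{Main results}

For $f(y,x_2)$, let $|f|_{0,r}$ and $|f|_{\infty,r}$ be the $L^2$ and $L^\infty$ norms in $x_2>0$ with values in $H^r(\R^3)$. Put $|f|^{(2)}_{\bullet,r}=|f|_{\bullet,r}+|\eps\partial_{x_2}f|_{\bullet,r-1}$. Let $\Lambda$ be the Fourier multiplier $(1+|\xi_0-ck/\eps|^2+|\xi_1+k/\eps|^2)^{1/2}$, and write $\mathbf v=(\Lambda v,\partial_{x_2}v)$. Define
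\begin{equation}\label{norm}
\begin{split}
\cE_r(v)={}&|\Lambda^{1/2}\mathbf v|^{(2)}_{0,r}+|\mathbf v|^{(2)}_{\infty,r}+\eps^{-1/2}|\mathbf v|^{(2)}_{0,r}
+\eps^{-1/2}\la\Lambda^{-1/2}\mathbf v|_{x_2=0}\ra_r\\
&+\eps^{-1}|\Lambda^{1/2}v|_{0,r}+\eps^{-1}|v|_{\infty,r}+\eps^{-3/2}|v|_{0,r},\\
E_m(v)={}&\cE_m(v)+\sqrt\eps\,\cE_{m+1}(v).
\end{split}
\end{equation}
Let $E_{m,T}(v)$ be the infimum of $E_m$ over all extensions of $v|_{t<T}$. When $v=\nabla_\eps u$, each of the eighteen terms in the norm of \cite[Section 3.3.1]{CW} is a term of $E_m$, except for two traces, which are bounded by the corresponding $L^\infty$ terms. So our $E_{m,T}$ dominates theirs.

\begin{theo}\label{existence}
Assume {\rm(A)}. Let $m\ge3$, and let $G\in H^{m+3}(\R^3)$ vanish for $t<0$. There is $T>0$ such that the following hold on $\{t\le T\}$ for all $\eps\in(0,1]$.

(a) The system \eqref{singular} has a unique $C^2$ solution $u^\eps$. With $v^\eps=\nabla_\eps u^\eps$, the pair $(v^\eps,u^\eps)$ is also the unique $C^2$ solution of the coupled singular systems of \cite{CW}, which are recalled in the appendix.

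(b) $U^\eps=u^\eps|_{\theta=(x_1-ct)/\eps}$ is the unique $C^2$ solution of \eqref{original}.

(c) $E_{m,T}(v^\eps)\le C$.
\end{theo}

\begin{theo}\label{approx}
Under the same hypotheses, $T>0$ can be chosen so that \eqref{amplitude} has a unique solution $w\in C([0,T];H^4(\R^2))$, and the following hold for all $\eps\in(0,1]$.

(a) $E_{m,T}(v^\eps-v_*^\eps)\le C\eps^{1/3}$.

(b) Let $U^\eps_\sigma$ be $\eps^2u_\sigma$ evaluated at $\theta=(x_1-ct)/\eps$, $z=x_2/\eps$. Uniformly on $\{t\le T,\ x_2\ge0\}$,
\[
\eps^{-1}|\nabla_{t,x}(U^\eps-U^\eps_\sigma)|+|\nabla_{t,x}^2(U^\eps-U^\eps_\sigma)|\le C\eps^{1/2}.
\]

(c) If $G\in H^{m+5}$, then $E_{m,T}(v^\eps-v_a^\eps)\le C\eps^{1/2}$, uniformly for $\sqrt\eps\le p\le1$.
\end{theo}

In \cite{CW} one has $m\ge12$, and the rate in (b) and (c) is $\eps^{1/4-\delta}$.

\begin{rem}\label{regularity}
Part (c) cannot hold, with any rate, for all $G\in H^{m+3}$. Take $w=a(t)f(x_1-ct)w_0(\theta)$, where $a\in C_c^\infty$ vanishes for $t\le0$ and is positive for small $t>0$, $f\in H^{m+3}\setminus H^{m+4}$, and $0\neq\hat w_0\in C_c^\infty(\{|k|>1\})$. Solving \eqref{amplitude} for $\hat G$ parallel to $\rho_k(0)$ gives $G\in H^{m+3}$. Near $x_2=0$, the function $u_a^\eps$ is the sum of $\eps^3a(t)f'(x_1-ct)\,b(\theta,x_2/\eps)$ and of terms that involve only $f$ and $f^2$. Here
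\[
L_{\rm ff}\,b=\big(2(A^{11}-c^2)\partial_\theta+(A^{12}+A^{21})\partial_z\big)\cR w_0.
\]
The right side is analytic in $z$ and not zero: applied to the shear mode $e^{i\theta-\omega_1z}(-i\omega_1,1)$, the operator produces the second component $i\omega_1^2(\lambda+3\mu)e^{i\theta-\omega_1z}$. Hence $\partial_{x_1,\eps}^2u_a^\eps$ contains $f'''\notin H^{m+1}$. The term $|\Lambda v_a^\eps|_{0,m+1}$ is therefore infinite on every interval $[0,T]$, whereas it is finite for $v^\eps$.

The proof in \cite{CW} does use $H^{m+5}$ norms; see the constant $C(m+5)$ in Section 5.2 there. For $G\in H^{m+3}$ we have (a), (b), and, when $m\ge5$, part (c) in the norm $E_{m-2,T}$.
\end{rem}

\subsection{The problem on the whole time axis}

From now on $s\ge5$ is real and $G\in H^{s+1/2}$. We shall take $s=m+5/2$, except in Theorem \ref{approx}(c), where $s=m+9/2$. Set
\[
u=\eps^2e^t\,q(y,x_2/\eps),\qquad D_0=\eps+X,\quad X=\eps\partial_t-c\,\partial_\theta,\quad D_1=\eps\partial_{x_1}+\partial_\theta.
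\]
Write $\nabla_D=(D_1,\partial_z)$, $\Div_D$ for the corresponding divergence, and
\[
F=\nabla_Dq,\qquad V=(V_0,V_1,V_2)=(D_0q,F).
\]
Thus $(\partial_{t,\eps}u,\nabla_\eps u)=\eps e^tV$. Fix $\vartheta(t)\in C_c^\infty(\R)$ equal to one on $[0,1]$, and define
\[
Q_\eps(F)=\frac{W'(\eps F)-\eps AF}{\eps^2}=\int_0^1(1-\alpha)W'''(\alpha\eps F)(F,F)\,d\alpha,\qquad
N_\eps(F)=\vartheta e^{-t}Q_\eps(\vartheta e^tF).
\]
These functions are smooth in $\eps\in[0,1]$ and $F$, and $Q_0=Q$. The derivative $N_\eps'(F)$ with respect to $F$ is \emph{symmetric}, because $W''$ is. We study
\begin{equation}\label{global}
D_0^2q=\Div_D\Sigma,\qquad\Sigma e_2|_{z=0}=\eps g,\qquad\Sigma=AF+\eps N_\eps(F),\qquad(y,z)\in\R^3\times\R_+.
\end{equation}
As data we take $g(t)=e^{-t}G(t)-e^{-(t-T)}G(t-T)$, with $0<T\le1$. Then $g=e^{-t}G$ for $t\le T$. A solution of \eqref{global} that vanishes for $t<0$ therefore gives a solution of \eqref{singular} for $t\le T$. By continuity of translations, $\la g\ra_{s+1/2}\to0$ as $T\to0$. We let $\kappa>0$ be a small constant depending only on $W$ and $s$, and fix $T$ so that
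\begin{equation}\label{small}
\la g\ra_{s+1/2}\le\kappa^2.
\end{equation}

The normal derivatives of $V$ can be read from the equation. Indeed $\partial_zV_0=D_0V_2$, $\partial_zV_1=D_1V_2$, and
\[
A^{22}\partial_zV_2=D_0V_0-D_1(AF)_1-A^{21}D_1V_2-\eps\Div_DN_\eps(F).
\]
So $Y=V$ solves a system
\begin{equation}\label{normal}
\partial_zY=(L_0D_0+L_1D_1)Y+\eps b
\end{equation}
with constant matrices $L_0$, $L_1$, and $\|b\|_{s-1,2}\le C\|N_\eps(F)\|_s$. Applying $\partial_z^j$ for $j=0,1,2$, we see that every solution of \eqref{normal} satisfies
\begin{equation}\label{normalest}
\|Y\|_r\le C\big(|Y|_r+\eps\|b\|_{r-1,2}\big).
\end{equation}

\subsection{Estimates of the nonlinear term}

For $r>0$ and smooth $\Phi$ with $\Phi(0)=0$ we have the product and composition estimates \cite[Section 2.8]{BCD}
\begin{equation}\label{moser}
\la f_1f_2\ra_r\le C\big(|f_1|_{L^\infty}\la f_2\ra_r+\la f_1\ra_r|f_2|_{L^\infty}\big),\qquad
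\la\Phi(f)\ra_r\le C(|f|_{L^\infty})\la f\ra_r.
\end{equation}
With $J=(1-\Delta_y)^{1/2}$, the commutator estimate of Kato and Ponce \cite{KP} is
\begin{equation}\label{kp}
\la[J^r,f_1]f_2\ra_0\le C\big(|\nabla_yf_1|_{L^\infty}\la f_2\ra_{r-1}+\la f_1\ra_r|f_2|_{L^\infty}\big).
\end{equation}
Let $M(y)$ be real and symmetric, and let $\partial$ be $\partial_t$ or $\partial_\theta$. Then $\la M\partial J^rf,J^rf\ra_0=-\frac12\la(\partial M)J^rf,J^rf\ra_0$. Since $H^3(\R^3)\subset W^{1,\infty}$, \eqref{kp} gives, for real $f\in H^{r+1}$ and $r\ge3$,
\begin{equation}\label{sym}
|\la M\partial f,f\ra_r|\le C\big(\la M\ra_3\la f\ra_r+\la M\ra_r\la f\ra_3\big)\la f\ra_r.
\end{equation}

\begin{lem}\label{nonlinear}
Let $\|F\|_s\le1$, $\|\tilde F\|_s\le1$ and $0\le\eps\le1$. Then

(a) $\|N_\eps'(F)\|_s\le C\|F\|_s$ and $\|N_\eps(F)\|_s\le C\|F\|_s^2$;

(b) $|(N_\eps(F),D_0F)_s|\le C\|F\|_s^3$, provided $|F|_{s+1}<\infty$;

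(c) $|N_\eps(F)-N_0(\tilde F)|_r\le C(\eps+|F-\tilde F|_r)$ for $2\le r\le s-1/2$;

(d) $|(N_0(F)-N_0(\tilde F),\partial_\theta(F-\tilde F))_{s-3/2}|\le C(\|F\|_s+\|\tilde F\|_s)\,|F-\tilde F|_{s-3/2}^2$.
\end{lem}

\begin{proof}
\textbf{1.} We have $\|f_1f_2\|_s\le C\|f_1\|_s\|f_2\|_s$, and $\|\Phi(f)\|_s\le C\|f\|_s$ on bounded sets. For the terms without $\partial_z$ this follows from \eqref{moser} and \eqref{trace}. For $1\le j\le3$, the derivative $\partial_z^j$ yields products in which all factors but one carry fewer than $j$ derivatives in $z$. By \eqref{trace} those factors are bounded, uniformly in $z$, as multipliers of the algebra $H^{s-j}$. This proves the claim. Part (a) follows, since $Q_\eps'(0)=0$ and $N_\eps(F)=\int_0^1N_\eps'(\alpha F)F\,d\alpha$.

\textbf{2.} We have $(N_\eps(F),D_0F)_s=\eps(N_\eps(F),F)_s-(X[N_\eps(F)],F)_s$. The function $X[N_\eps(F)]$ is the sum of $N_\eps'(F)XF$ and of a term due to the explicit dependence on $t$, whose norm is $O(\|F\|_s^2)$ by step 1. Apply \eqref{sym} with $r=s$ and $M=N_\eps'(F)$, and integrate in $z$ using \eqref{trace}. This gives (b).

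\textbf{3.} Step 1 applied to $(Q_\eps-Q)/\eps$ gives $\|N_\eps(F)-N_0(F)\|_s\le C\eps$. Since $N_0$ is quadratic, $N_0(F)-N_0(\tilde F)=Mf$ with $f=F-\tilde F$ and $M=\frac12N_0'(F+\tilde F)$. Moreover $\sup_z\la M\ra_{s-1/2}\le C(\|F\|_s+\|\tilde F\|_s)$. This gives (c). For (d), write $(Mf,\partial_\theta f)_r=-((\partial_\theta M)f,f)_r-(M\partial_\theta f,f)_r$ with $r=s-3/2$, and use the algebra property and \eqref{sym}.
\end{proof}

\subsection{The energy estimate and the construction of the solution}

\begin{prop}\label{solve}
If $\kappa$ is small enough, then for every $\eps\in(0,1]$ the problem \eqref{global} has a solution with $\|q\|_s<\infty$, $\|V\|_s\le\kappa$, and $q=0$ for $t<0$.
\end{prop}

\begin{proof}
Let $P_n$ be the Fourier projector on $\{|\zeta|\le n\}$, and let $H_n=P_nL^2(\R^3;\R^2)$. For $q\in\mathcal X=H^4(\R_+;H_n)$ put $\Sigma_n=AF+\eps P_nN_\eps(F)$ and
\[
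\cF(q)=\big(D_0^2q-\Div_D\Sigma_n,\ \Sigma_ne_2|_{z=0}\big)\in H^2(\R_+;H_n)\times H_n.
\]
The symbol of $D_0$ has real part $\eps$. For fixed $\eps$ and $n$, therefore, $D_0$ is an automorphism of $H_n$, and $\|V\|_s$ is an equivalent norm on $\mathcal X$. The map $\cF$ is smooth, by Taylor's formula and step 1 of the previous proof. Let $\mathcal O\subset\mathcal X$ be the ball $\|V\|_s<\kappa$.

\textbf{1. The a priori estimate.} Suppose that $q\in\mathcal O$ and $\cF(q)=(0,\alpha\eps P_ng)$ with $0\le\alpha\le1$. Take the product $(\cdot,\cdot)_s$ of the interior equation with $V_0$. Since $\nabla_DV_0=D_0F$, integration by parts gives
\[
(D_0V_0,V_0)_s+(AF,D_0F)_s+\eps(N_\eps(F),D_0F)_s+\alpha\eps\la g,V_0|_{z=0}\ra_s=0.
\]
Now $D_0=\eps+X$ with $X$ skew-adjoint, and $A$ is symmetric. Dividing by $\eps$ we obtain
\begin{equation}\label{energy}
|V_0|_s^2+(AF,F)_s=-(N_\eps(F),D_0F)_s-\alpha\la g,V_0|_{z=0}\ra_s.
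\end{equation}
The left side controls $|V|_s^2$ by Lemma \ref{korn}. The last term is at most $\la g\ra_{s+1/2}\la V_0|_{z=0}\ra_{s-1/2}\le C\kappa^3$ in modulus, by \eqref{small} and \eqref{trace}. With Lemma \ref{nonlinear}(b) we get $|V|_s^2\le C\kappa^3$. By \eqref{normalest} and Lemma \ref{nonlinear}(a),
\[
\|V\|_s\le C\kappa^{3/2}\le\kappa/2
\]
for small $\kappa$. The constants depend neither on $\eps$ nor on $n$.

\textbf{2. The differential of $\cF$ is invertible.} Let $q\in\mathcal O$, $M=N_\eps'(F)$ and $B=A+\eps M$. By Lemma \ref{nonlinear}(a), $|M|+|XM|\le C\kappa$. The equation $\cF'(q)\dot q=(f,\dot g)$, tested against $D_0\phi$ with $\phi\in H^1(\R_+;H_n)$, reads
\[
\mathcal B(\dot q,\phi):=(D_0^2\dot q,D_0\phi)_0+(B\nabla_D\dot q,D_0\nabla_D\phi)_0=(f,D_0\phi)_0-\la\dot g,D_0\phi|_{z=0}\ra_0.
\]
The symmetry of $B$ gives
\begin{equation}\label{coercive}
\mathcal B(\phi,\phi)=\eps|D_0\phi|_0^2+\eps\big((B-\tfrac12XM)\nabla_D\phi,\nabla_D\phi\big)_0.
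\end{equation}
For small $\kappa$ this form is coercive on $H^1(\R_+;H_n)$, by Lemma \ref{korn}. The Lax--Milgram theorem gives a unique weak solution $\dot q$. The operator $P_nB^{22}(z)$ is invertible on $H_n$, uniformly in $z$, and $M\in H^3(\R_+;L^\infty(\R^3))$. If $\dot q\in H^j(\R_+;H_n)$ with $1\le j\le3$, the equation shows that $P_n(B^{21}D_1\dot q+B^{22}\partial_z\dot q)$ lies in $H^j$, hence $\dot q\in H^{j+1}$. Thus $\cF'(q)$ is an isomorphism. Its inverse is bounded on $\mathcal O$ by a constant depending on $\eps$ and $n$.

\textbf{3. Existence.} Consider the differential equation in $\mathcal X$
\[
\frac{dq}{d\alpha}=\cF'(q)^{-1}(0,\eps P_ng),\qquad q(0)=0.
\]
The vector field is smooth and bounded on $\mathcal O$, and $\cF(q(\alpha))=(0,\alpha\eps P_ng)$. By step 1 the trajectory stays in $\|V\|_s\le\kappa/2$ for $\alpha\le1$, so it exists up to $\alpha=1$. Put $q_n=q(1)$.

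For fixed $\eps$, the functions $V_n$ and $q_n=D_0^{-1}V_{n,0}$ are bounded in $\|\cdot\|_s$. This norm controls the $C^2_b$ norm, by \eqref{trace}. A subsequence therefore converges weakly and locally uniformly. Then $P_nN_\eps(F_n)$ converges weakly to $N_\eps(F)$ in the same space, and the limit solves \eqref{global}.

\textbf{4. Causality.} Write $\Sigma=BF$ with $B=A+\eps M$, where now $M=\int_0^1N_\eps'(\alpha F)d\alpha$. Multiply \eqref{global} by $V_0$ and integrate over $\{t<0\}$, where $g=0$. As in \eqref{coercive},
\[
\int_{t<0}\big(|V_0|^2+(B-\tfrac12XM)F\cdot F\big)+\frac12\int_{t=0}\big(|V_0|^2+BF\cdot F\big)=0.
\]
Korn's inequality holds at each time, so $V=0$ for $t<0$. Since $q\in L^2$ and $\partial_zq=V_2$, also $q=0$ there.
\end{proof}

\subsection{Singular norms and proof of Theorem \ref{existence}}

It remains to change variables in \eqref{norm}. Let $\Gamma=\eps\Lambda$. Its symbol dominates those of $D_0$ and $D_1$, and $\eps\le\Gamma\le C\la\zeta\ra$.

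\begin{lem}\label{convert}
Let $v=\eps Y|_{z=x_2/\eps}$. Then
\begin{equation}\label{conv1}
\cE_r(v)\le C\big(\|Y\|_{r+3/2}+\la\Gamma^{-1/2}\partial_zY|_{z=0}\ra_r\big).
\end{equation}
If $s\ge m+5/2$ and $Y$ solves \eqref{normal}, then
\begin{equation}\label{conv2}
E_m(\vartheta e^tv)\le C\|Y\|_{m+3/2}+C\sqrt\eps\,\big(\|Y\|_s+\|b\|_{s-1,2}\big).
\end{equation}
\end{lem}

\begin{proof}
In the variable $z$, the function $\mathbf v$ becomes $\mathbf Y=(\Gamma Y,\partial_zY)$, the operator $\eps\partial_{x_2}$ becomes $\partial_z$, and each $L^2$ norm acquires a factor $\sqrt\eps$. The seven terms of $\cE_r(v)$ become
\[
|\Gamma^{1/2}\mathbf Y|_r,\quad\sup_z\la\mathbf Y\ra_r,\quad|\mathbf Y|_r,\quad\la\Gamma^{-1/2}\mathbf Y|_{z=0}\ra_r,\quad
|\Gamma^{1/2}Y|_r,\quad\sup_z\la Y\ra_r,\quad|Y|_r.
\]
The superscript $(2)$ adds the first three with $(\partial_z\mathbf Y,r-1)$ in place of $(\mathbf Y,r)$. Now \eqref{conv1} follows from \eqref{trace}. If \eqref{normal} holds, the last term of \eqref{conv1} is at most $C\|Y\|_{r+1}+\sqrt\eps\la b|_{z=0}\ra_r$. Taking $r=m$ and $r=m+1$ bounds $E_m(v)$ by the right side of \eqref{conv2}. Finally, the symbols $\Lambda$ and $\la\zeta\ra$ are at least one and are $1$-Lipschitz in $\xi_0$. By Peetre's inequality, multiplication by $\vartheta e^t$ is bounded for $E_m$, uniformly in $\eps$.
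\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Take $s=m+5/2$ and $u^\eps=\eps^2e^tq|_{z=x_2/\eps}$, with $q$ from Proposition \ref{solve}. For $t\le T$ this solves \eqref{singular}, and $v^\eps=\eps\vartheta e^tF|_{z=x_2/\eps}$. Both $u^\eps$ and $v^\eps$ are $C^2$. Part (c) is \eqref{conv2} with $Y=V$. The assertions on uniqueness and on the coupled systems concern a fixed $\eps$ and are proved in the appendix.
\end{proof}

\section{Error analysis and proof of Theorem \ref{approx}}

Let $q$, $V$, $F$ be given by Proposition \ref{solve}, and write $N=N_\eps(F)$. The symbols of $D_0$ and $D_1$ are $d_0$ and $i\eta$, where
\[
\eta=k+\eps\xi_1,\qquad d_0=\eps\Theta-ic\eta,\qquad\Theta=1+i(\xi_0+c\,\xi_1).
\]
The form of \eqref{amplitude} that corresponds to \eqref{global} is $\cA(w)=0$, where
\[
\widehat{\cA(w)}=2ic\sgn(k)\,\Theta\hat w-\big(\widehat{N_0(F[w])},\nabla_k\rho_k\big)-\hat g\cdot\overline{\rho_k(0)}.
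\]

\subsection{Projection on the Rayleigh mode}

Put $\nu=\eps\la\zeta\ra$. Call $\zeta$ \emph{high} if $|k|\ge2\nu$, and \emph{low} otherwise. At high frequencies $|\eta-k|\le\nu\le|k|/2$. Define a real function $w^\eps(y)$ by
\[
\hat w^\eps=|\eta|\,(\hat q,\rho_\eta)\ \text{ at high frequencies},\qquad\hat w^\eps=0\ \text{ at low frequencies}.
\]

\begin{prop}\label{project}
We have $[w^\eps]_s\le C\kappa$, $\la w^\eps\ra_s\le C$, and
\[
|V-V[w^\eps]|_{s-1/2}+[\cA(w^\eps)]_{s-3/2}\le C\sqrt\eps.
\]
\end{prop}

\begin{proof}
We work at a fixed $\zeta$. For almost every $\zeta$ and all $\phi\in H^1$, \eqref{global} gives
\begin{equation}\label{weak}
d_0^2(\hat q,\phi)+a_\eta(\hat q,\phi)=-\eps\,\cG_\eta(\phi),\qquad
\cG_\eta(\phi):=(\hat N,\nabla_\eta\phi)+\hat g\cdot\overline{\phi(0)}.
\end{equation}
All errors will be measured by $h(\zeta)=|\hat g|+\|\hat N\|+\|\hat V\|$. The function $\la\zeta\ra^sh$ is bounded in $L^2(\R^3)$, uniformly in $\eps$. We also note that
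\begin{equation}\label{dispersion}
d_0^2+c^2\eta^2=\eps\Theta(\eps\Theta-2ic\eta)=-2ic\,\eps k\Theta+O(\nu^2).
\end{equation}

\textbf{1. Size of $\hat V$.} Take $\phi=\hat V_0=d_0\hat q$ in \eqref{weak}, take real parts, and divide by $\operatorname{Re}d_0=\eps$:
\[
\|\hat V_0\|^2+a_\eta(\hat q,\hat q)\le|d_0|\,\|\hat N\|\,\|\hat V\|+|\hat g|\,|\hat V_0(0)|.
\]
Here $|\hat V_0(0)|^2\le2\|\hat V_0\|\,\|\partial_z\hat V_0\|\le2|d_0|\,\|\hat V\|^2$. Lemma \ref{korn} gives $\|\hat V\|\le C(|d_0|+|d_0|^{1/2})h$. Since also $\|\hat V\|\le h$, we get $\|\hat V\|\le C|d_0|^{1/2}h\le C(|k|+\nu)^{1/2}h$. In particular,
\begin{equation}\label{size}
\|\hat V\|\le C\nu^{1/2}h\ \text{ at low frequencies},\qquad
\frac\nu{|k|}\|\hat V\|\le C\nu^{1/2}h\ \text{ at high frequencies}.
\end{equation}
At high frequencies $\|\hat q\|\le C\|\hat V\|/|k|$, so
\begin{equation}\label{sizew}
|\hat w^\eps|\le C|k|^{-1/2}\|\hat V\|\le Ch.
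\end{equation}
This proves the two bounds on $w^\eps$.

\textbf{2. Polarization.} We claim that
\begin{equation}\label{polar}
\big\|\hat V-\widehat{V[w^\eps]}\big\|\le C\nu^{1/2}h.
\end{equation}
At low frequencies this is \eqref{size}. Let $\zeta$ be high. Then $|d_0^2+c^2\eta^2|\le C\nu|k|$, and $|k|\,\|\phi\|+|k|^{1/2}|\phi(0)|\le C\|\nabla_\eta\phi\|$. By \eqref{weak} and Lemma \ref{gap},
\[
\|\hat F-\hat w^\eps\nabla_\eta\rho_\eta\|\le C\Big(\frac\nu{|k|}\|\hat V\|+\eps\|\hat N\|+\frac\eps{|k|^{1/2}}|\hat g|\Big)\le C\nu^{1/2}h.
\]
By \eqref{mode},
\begin{equation}\label{shift}
\|\nabla_\eta\rho_\eta-\nabla_k\rho_k\|\le C\nu|k|^{-1/2}.
\end{equation}
In view of \eqref{sizew}, replacing $\nabla_\eta\rho_\eta$ by $\nabla_k\rho_k$ costs at most $C\nu\|\hat V\|/|k|$. The norm of $\hat V_0+c\hat V_1=\eps\Theta\hat q$ has the same bound. With \eqref{size}, this proves \eqref{polar}. Integrating in $\zeta$ gives $|V-V[w^\eps]|_{s-1/2}\le C\sqrt\eps$.

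\textbf{3. The equation for $w^\eps$.} We claim that
\begin{equation}\label{residual}
|k|^{1/2}\,\big|2ic\sgn(k)\,\Theta\hat w^\eps-\cG_k(\rho_k)\big|\le C\la\zeta\ra\nu^{1/2}h.
\end{equation}
At low frequencies the left side is at most $C(|k|+|k|^{1/2})h$, which is enough since $|k|<2\nu$. At high frequencies take $\phi=\rho_\eta$ in \eqref{weak}. By \eqref{mode},
\[
(d_0^2+c^2\eta^2)\,\hat w^\eps/|\eta|=-\eps\,\cG_\eta(\rho_\eta).
\]
Using \eqref{dispersion} and $k/|\eta|=\sgn(k)+O(\nu/|k|)$, we find
\[
\big|2ic\sgn(k)\,\Theta\hat w^\eps-\cG_\eta(\rho_\eta)\big|\le C\la\zeta\ra\frac\nu{|k|}|\hat w^\eps|.
\]
By \eqref{sizew} and \eqref{size}, this error satisfies the bound in \eqref{residual}. Also $|k|^{1/2}|\cG_\eta(\rho_\eta)-\cG_k(\rho_k)|\le C\nu h$, by \eqref{shift} and $\rho_\eta(0)=\rho_k(0)$. This proves \eqref{residual}.

To pass to $\cA(w^\eps)$ we replace $N$ by $N_0(F[w^\eps])$ in $\cG_k(\rho_k)$. Since $|k|^{1/2}\|\nabla_k\rho_k\|\le C\la\zeta\ra$, we obtain
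\[
[\cA(w^\eps)]_{s-3/2}\le C\sqrt\eps+C\,|N_\eps(F)-N_0(F[w^\eps])|_{s-1/2}.
\]
By \eqref{lift}, $\|F[w^\eps]\|_s\le C\kappa\le1$. Lemma \ref{nonlinear}(c) and step 2 bound the last term by $C\sqrt\eps$.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{converge}
If $\kappa$ is small enough, there is a function $\tilde w$, independent of $\eps$ and vanishing for $t<0$, such that $\cA(\tilde w)=0$ and $\la\tilde w\ra_s+[\tilde w]_s<\infty$. The difference $Y=V-V[\tilde w]$ solves \eqref{normal}, with
\[
\|Y\|_s+\|b\|_{s-1,2}\le C,\qquad\|Y\|_{s-3/2}\le C\sqrt\eps.
\]
\end{prop}

\begin{proof}
Let $r=s-3/2$ and $\dot w=w^\eps-w^{\eps'}$. By Plancherel's theorem and $\operatorname{Re}\Theta=1$,
\begin{equation}\label{stability}
\la\cA(w^\eps)-\cA(w^{\eps'}),\partial_\theta\dot w\ra_r
=2c\,[\dot w]_r^2-\big(N_0(F[w^\eps])-N_0(F[w^{\eps'}]),\,\partial_\theta F[\dot w]\big)_r.
\end{equation}
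The left side is $O(\sqrt\eps+\sqrt{\eps'})[\dot w]_r$ by Proposition \ref{project}. The last term is $O(\kappa)[\dot w]_r^2$ by Lemma \ref{nonlinear}(d) and \eqref{lift}. For small $\kappa$ we conclude that
\[
[w^\eps-w^{\eps'}]_r\le C(\sqrt\eps+\sqrt{\eps'}).
\]
So $w^\eps$ has a limit $\tilde w$, with $[w^\eps-\tilde w]_r\le C\sqrt\eps$, and $\tilde w$ inherits the bounds on $w^\eps$ by Fatou's lemma. Lemma \ref{nonlinear}(c) with $\eps=0$ gives $[\cA(\tilde w)-\cA(w^\eps)]_{r-1}\le C[\tilde w-w^\eps]_r$, hence $\cA(\tilde w)=0$. Proposition \ref{project} and \eqref{lift} give $|Y|_r\le C\sqrt\eps$ and $\|Y\|_s\le C$. Letting $\eps\to0$ shows that $V[\tilde w]$, and therefore $\tilde w$, vanishes for $t<0$.

Since $L_{\rm ff}\cR\tilde w=0$, the function $V[\tilde w]$ solves \eqref{normal} with $\eps=0$. Hence $Y$ solves \eqref{normal}, with $b$ equal to the term $b$ of $V$ plus $(L_0(1+\partial_t)+L_1\partial_{x_1})V[\tilde w]$. Thus $\|b\|_{s-1,2}\le C$, and \eqref{normalest} gives $\|Y\|_r\le C\sqrt\eps$.
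\end{proof}

From now on $w=\vartheta e^t\tilde w$. It solves \eqref{amplitude} for $t\le T$, and $\la w\ra_s+[w]_s<\infty$. In particular $w\in C(\R;H^4(\R^2))$. To see that it is the only solution in $C([0,T];H^4)$, let $\dot w$ be the difference of two of them, and let $M$ be the derivative of $Q$ at the mean of their fields $F[\cdot]$. The function $\partial_\theta M$ is bounded. The computation \eqref{stability}, made in $L^2$ at a fixed time, gives
\[
c\,\frac d{dt}\int\big||\partial_\theta|^{1/2}\dot w\big|^2=-\frac12\int(\partial_\theta M)F[\dot w]\cdot F[\dot w]
\le C\int\big||\partial_\theta|^{1/2}\dot w\big|^2,
\]
so $\dot w=0$.

\subsection{The cutoff and the corrector}

We use this $w$ to define $u_a^\eps$ for all $t$ by \eqref{corrector} and \eqref{defU}. The construction is local in $t$, so we get an extension of the approximate solution from $\{t<T\}$.

\begin{prop}\label{corr}
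If $s\ge m+9/2$ and $\sqrt\eps\le p\le1$, then $E_m(v_a^\eps-v_*^\eps)\le C\sqrt\eps$.
\end{prop}

\begin{proof}
\textbf{1.} Let $(\psi_1,\psi_2,\psi_3)=(\psi,\psi',\psi^2)$. Then $\mathsf f=\sum\psi_i(x_2)\mathsf f_i(y,z)$, where $\mathsf f_1$ is linear in $\partial_{t,x_1}V[w]$, $\mathsf f_2$ is linear in $V[w]$, and $\mathsf f_3=\Div_{\rm f}Q(F[w])$. By \eqref{lift}, \eqref{trace} and the product estimate for $\|\cdot\|_s$, we have $\|\mathsf f_i\|_{s-1,2}+[\mathsf g]_{s-1}\le C$. By \eqref{defU}, $\cU=\sum\psi_i(x_2)\,\cU_i(y,z)$ with $L_{\rm ff}\,\cU_i=\mathsf f_i$. Rescaling the bounds for $S_1$ and $S_2$ gives
\[
k^2\|\widehat\cU_i\|+|k|\,\|\partial_z\widehat\cU_i\|+\|\partial_z^2\widehat\cU_i\|\le C\Big(\sum_j\|\hat{\mathsf f}_j\|+|k|^{1/2}|\hat{\mathsf g}|\Big).
\]
The equation expresses $\partial_z\nf^2\cU_i$ linearly in terms of $\partial_\theta\nf^2\cU_i$ and $\partial_z\mathsf f_i$. Let $\hat u_i=\chi(k/p)\,\widehat\cU_i$, so that $u_\tau=\sum\psi_iu_i$. Since $|k|\ge p/C$ on the support of $\hat u_i$, we obtain successively
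\begin{equation}\label{ui}
\|\nf^2u_i\|_{s-1,2}\le C,\qquad\|\nf u_i\|_{s-1}\le C/p,\qquad\|u_i\|_{s-1}\le C/p^2.
\end{equation}

\textbf{2.} We have $v_a^\eps-v_*^\eps=\eps Z|_{z=x_2/\eps}$, where
\[
Z=\big((\psi-1)F[w]+\eps\nabla_xu_\sigma+\eps\nf u_\tau+\eps^2\nabla_xu_\tau\big)\big|_{x_2=\eps z}.
\]
We estimate the four terms in $\|\cdot\|_{s-2}$. The first is supported in $z\ge1/(C\eps)$ and is $O(1/z)$ by \eqref{lift}, so its norm is $O(\sqrt\eps)$. The second is supported in $z\le C/\eps$ and is $O(\eps)$ by \eqref{lift}, so its norm is also $O(\sqrt\eps)$. By \eqref{ui} the last two have norms $O(\eps/p)$ and $O(\eps^2/p^2)$. Thus $\|Z\|_{s-2}\le C\sqrt\eps$.

Near $z=0$ the $\psi_i$ are constant. By \eqref{lift}, \eqref{ui} and \eqref{trace}, $\la\partial_zZ|_{z=0}\ra_{s-5/2}\le C(\eps+\eps^2/p)\le C\eps$. Since $\Gamma\ge\eps$, \eqref{conv1} gives $\cE_r(v_a^\eps-v_*^\eps)\le C\sqrt\eps$ for $r\le m+1$.
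\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{approx}]
The assertion on $w$ has been proved. Let $Y$ be as in Proposition \ref{converge}. For $t\le T$, the difference $v^\eps-v_*^\eps$ consists of the last two columns of $\eps\vartheta e^tY|_{z=x_2/\eps}$. By \eqref{conv2},
\begin{equation}\label{final}
E_{m,T}(v^\eps-v_*^\eps)\le C\big(\|Y\|_{m+3/2}+\sqrt\eps\big).
\end{equation}

(a) Take $s=m+5/2$. By interpolation, $\|Y\|_{s-1}\le C\|Y\|_{s-3/2}^{2/3}\|Y\|_s^{1/3}\le C\eps^{1/3}$.

(b) For $t\le T$, the function $\eps^{-1}\nabla_{t,x}(U^\eps-U_\sigma^\eps)$ is the value at $\theta=(x_1-ct)/\eps$, $z=x_2/\eps$ of
\[
\vartheta e^tY+(1-\psi(\eps z))V[w]-\eps(\nabla_{t,x}u_\sigma)|_{x_2=\eps z}.
\]
The first term is $O(\sqrt\eps)$ in $C^1_b(\R^3\times\R_+)$, because $\|\cdot\|_{s-3/2}$ controls that norm when $s\ge5$. The others are $O(\eps)$ in $C^1_b$ by \eqref{lift}. This proves both estimates, since $\eps\nabla_{t,x}$ acts on functions of $(y,z)$ as $(X,D_1,\partial_z)$.

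(c) Take $s=m+9/2$, and choose $T$ accordingly in \eqref{small}. The right side of \eqref{final} is then $O(\sqrt\eps)$, and Proposition \ref{corr} completes the proof.
\end{proof}

\section{Extension to dimensions $d\ge3$}

Consider \eqref{original} in $\{x_d>0\}\subset\R^d$, with the phase $x_1-ct$ and with (A) assumed for $d\times d$ matrices. Now $y=(t,x_1,\dots,x_{d-1},\theta)$ and $x_d$ is the normal variable. Put $D_j=\eps\partial_{x_j}$ for $1<j<d$, $\nf=(\partial_\theta,0,\dots,0,\partial_z)$, and
\[
\eta=ke_1+\eps(\xi_1,\dots,\xi_{d-1}),\qquad d_0=\eps\Theta-ic\eta_1,\qquad\eps\Lambda=(|d_0|^2+|\eta|^2)^{1/2}.
\]
Write the planar mode as $\rho=(i\rho^{\rm t},\rho^{\rm n})$ with $\rho^{\rm t}$ and $\rho^{\rm n}$ real. Define
\[
\nabla_\eta u=(i\eta_1u,\dots,i\eta_{d-1}u,u'),\qquad
\rho_\eta(z)=\big(i\rho^{\rm t}(|\eta|z)\,\eta/|\eta|,\ \rho^{\rm n}(|\eta|z)\big),
\]
and read the subscript $k$ as $ke_1$.

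\begin{theo}
With these conventions, Theorems \ref{existence} and \ref{approx} hold in dimension $d$ for $m\ge(d+3)/2$, omitting the statement on the coupled systems, which are two-dimensional.
\end{theo}

\begin{proof}
The dimension entered in three places.

\textbf{1.} The Sobolev embeddings hold as before if we replace the index $3$ in \eqref{sym} by $d/2+2$, the index $2$ in Lemma \ref{nonlinear}(c) by $d/2+1$, and the condition $s\ge5$ by $s\ge d/2+4$.

\textbf{2.} Split $u$ into its component in the plane of $\eta$ and $e_d$ and the orthogonal component $u^\perp$. Then $a_\eta$ is the direct sum of the planar form and of $\mu\|\nabla_\eta u^\perp\|^2$. Since $c^2<\mu$, Lemmas \ref{korn} and \ref{gap} remain true. So does \eqref{mode}, with $\eta^2$ read as $|\eta|^2$.

\textbf{3.} In Proposition \ref{project} we still have $d_0^2+c^2|\eta|^2=-2ic\,\eps k\Theta+O(\nu^2)$, which is all that was used from \eqref{dispersion}. The equality $\rho_\eta(0)=\rho_k(0)$ becomes $\rho_\eta(0)-\rho_k(0)=O(\nu/|k|)$. At high frequencies this adds at most $C\nu|k|^{-1/2}h\le C\nu^{1/2}h$ to the left side of \eqref{residual}.
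\end{proof}

\appendix
\section{Uniqueness of $C^2$ solutions}

Theorem \ref{existence} asserts uniqueness with no condition at infinity, so we need finite speed of propagation. The energy density is not pointwise coercive, and we therefore use a weight.

\begin{lem}\label{cone}
There are $\delta_0,c_1>0$, depending only on $\lambda$ and $\mu$, with the following property. Let $K=\{(t,x):x_2\ge0,\ |x-x^0|\le c_1(t_0-t)\}$, where $x_2^0\ge0$. Let $B\in C^1(K)$ be symmetric, with $|B-A|\le\delta_0$ and $|\partial_tB|\le C_1$. Let $\phi\in C^1(K)$ be a weak solution of
\[
\partial_t^2\phi-\Div(B\nabla\phi)=f,\qquad|f|\le C_1|\nabla\phi|,
\]
with either $\phi=0$ or $(B\nabla\phi)e_2=0$ on $x_2=0$. If $\phi=0$ for $t\le t_0-1/(c_1C_1)$, then $\phi=0$ in $K$.
\end{lem}

\begin{proof}
Let $\omega=(c_1(t_0-t)-|x-x^0|)_+$, so that $C_1\omega\le1$ on the support of $\phi$. With all integrals taken over $K$, put
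\[
I=\int\omega^2(|\partial_t\phi|^2+B\nabla\phi\cdot\nabla\phi),\qquad I_0=\int\omega^2|\nabla_{t,x}\phi|^2.
\]
Testing the equation with $\omega^3\partial_t\phi$ gives
\[
\tfrac32c_1I=\int\omega^3\big(f\cdot\partial_t\phi+\tfrac12(\partial_tB)\nabla\phi\cdot\nabla\phi\big)-3\int\omega^2B\nabla\phi\cdot(\partial_t\phi\otimes\nabla\omega)\le CI_0.
\]
To justify the test for $\phi\in C^1$, lower $t_0$ slightly and use $\mathcal J(\omega^3\partial_t\mathcal J\phi)$, with $\mathcal J$ an even mollifier in $t$. Friedrichs' lemma states that $\partial_t[\mathcal J,B]\nabla\phi\to0$ in $L^2_{\rm loc}$, which allows the passage to the limit.

Korn's inequality for $\omega\phi$ at each time gives $I_0\le CI+C\int|\phi|^2$ if $\delta_0$ is small. Moreover $c_1\int|\phi|^2=2\int\omega\,\phi\cdot\partial_t\phi$, so $\int|\phi|^2\le4I_0/c_1^2$. Altogether $I_0\le C(c_1^{-1}+c_1^{-2})I_0$, with $C$ depending only on $\lambda$ and $\mu$. For large $c_1$ this forces $I_0=0$.
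\end{proof}

We now recall the coupled systems of \cite[Section 3.1]{CW}, whose unknowns are $v=(v_1,v_2)$ and $u$. Write $\partial_j=\partial_{x_j}$, $B=W''(v)$, and
\[
\gamma=\partial_1v_2-\partial_2v_1,\qquad\Pi=B^{11}\partial_1v_1+(B^{12}+B^{21})\partial_2v_1+B^{22}\partial_2v_2.
\]
After regrouping terms, and with $\partial_t,\partial_1$ standing for $\partial_{t,\eps},\partial_{x_1,\eps}$, the systems are
\begin{equation}\label{coupled}
\begin{gathered}
\partial_t^2v_1=\partial_1\Pi-B^{22}\partial_2\gamma,\qquad
\partial_t^2v_2=\partial_2\Pi+B^{11}\partial_1\gamma+(B^{12}+B^{21})\partial_2\gamma,\\
\partial_t^2u=\sum_{j,l}B^{jl}\partial_j\partial_lu,\\
W'(v)e_2=\eps^2G,\qquad\gamma=0,\qquad\big(B(\nabla u-v)\big)e_2=0\qquad\text{on }x_2=0,
\end{gathered}
\end{equation}
with $v=0$ and $u=0$ for $t\le0$. (In \cite{CW} the first boundary condition is solved for $v_2$, and the other two are written with the resulting implicit function.) Differentiating \eqref{singular} shows that $(v^\eps,u^\eps)$ is a solution.

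\begin{proof}[Proof of uniqueness in Theorem \ref{existence}]
On each hyperplane $\theta=\theta_0+(x_1-ct)/\eps$ the singular derivatives become ordinary ones. It therefore suffices to treat the nonsingular problems. Let $U$ be the restriction of our solution. Its gradient is $O(\kappa)$.

Consider a second $C^2$ solution of either problem, and a cone $K$ as in Lemma \ref{cone} with $t_0\le T$. Suppose that the two solutions agree in $K\cap\{t\le t_*\}$, where $0\le t_*<t_0$. It is enough to show that they agree in $K'=K\cap\{t\le t_*+\delta\}$ for some $\delta>0$. The set $K\cap\{t\ge0\}$ is compact. For small $\delta$, the coefficients below are therefore within $\delta_0$ of $A$ on $K'$, and they satisfy the other bounds of Lemma \ref{cone} with $C_1$ independent of $\delta$. If also $\delta\le1/(c_1C_1)$, the lemma applies to every cone with vertex in $K'$.

\textbf{1.} If the second solution is a solution $\tilde U$ of \eqref{original}, apply the lemma to $\phi=\tilde U-U$, with $B=\int_0^1W''(\nabla U+\alpha\nabla\phi)\,d\alpha$ and $f=0$.

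\textbf{2.} If it is a solution $(v,u)$ of \eqref{coupled}, then $\gamma$ vanishes on the boundary, and
\[
\partial_t^2\gamma-\Div(B\nabla\gamma)=(\partial_1B^{21})\partial_2\gamma-(\partial_2B^{21})\partial_1\gamma
\]
in the sense of distributions. By the lemma $\gamma=0$ in $K'$, so $\partial_t^2v=\nabla\Pi$ there. The function $\tilde U=\int_0^t(t-t')\Pi\,dt'$ then satisfies $\nabla\tilde U=v$ and is a $C^2$ solution of \eqref{original} in $K'$. By step 1, $v=\nabla U$. A last application of the lemma, to $\phi=u-U$ with $f=-\sum(\partial_jB^{jl})\partial_l\phi$, gives $u=U$ in $K'$.
\end{proof}

\end{document}
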